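\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dt}{{\Delta t}}
\newcommand{\dx}{{\Delta x}}
\newcommand{\tin}{{\mathrm{in}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ua}{\underline{a}}
\newcommand{\ub}{\underline{b}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Concentration in Lotka-Volterra parabolic equations:\\
a short convergence proof for an asymptotic-preserving scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
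\maketitle

\begin{abstract}
Calvez, Hivert and Yolda\c s designed an asymptotic-preserving scheme for
Lotka-Volterra parabolic equations. Their main result is that its limiting
scheme converges to the viscosity solution of a constrained Hamilton-Jacobi
equation, whose Lagrange multiplier may jump. We give a short proof of this
result. One step of the scheme and one step of the exact evolution are minima
over the same set of velocities, so they can be compared by a single induction.
No regularization of the multiplier and no test function is needed.

The argument gives uniform convergence on the whole trait space, under a weaker
stability condition. For smooth growth rates it also gives an error estimate. We
include short proofs of the two other limits in the asymptotic-preserving
property.
\end{abstract}

\section{Introduction}

This paper deals with the approximation of the selection-mutation model
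\begin{equation}\label{eq:n}
 \partial_t n_\ep-\ep\,\partial_x^2 n_\ep=\frac{n_\ep}{\ep}R(x,I_\ep(t)),
 \qquad I_\ep(t)=\int_\R\psi(x)\,n_\ep(t,x)\,\dd x,
\end{equation}
for $t\in[0,T]$ and $x\in\R$. Here $n_\ep$ is the density of individuals with
trait $x$, and their growth rate $R$ is lowered by competition through the
weighted population size $I_\ep$. As $\ep\in(0,1]$ tends to $0$, the density
concentrates on a set of dominant traits \cite{DJMP,PB,BMP}. This is best seen on
$u_\ep=-\ep\ln n_\ep$, which solves
\begin{equation}\tag{$\mathrm P_\ep$}\label{Pe}
 \partial_t u_\ep+|\partial_x u_\ep|^2=\ep\,\partial_x^2u_\ep-R(x,I_\ep(t)),
 \qquad I_\ep(t)=\int_\R\psi\,\e^{-u_\ep/\ep}\,\dd x,
\end{equation}
with $u_\ep(0,\cdot)=u_\ep^\tin$.

We keep the assumptions of \cite{CHY}. For some constants $0<I_m\le I_M$ and
$K>0$, the coefficients satisfy
\begin{gather}
 0<\psi_m\le\psi\le\psi_M,\qquad \psi\in W^{2,\infty}(\R),\tag{A1}\label{A1}\\
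 \min_x R(x,I_m)=0,\qquad \max_x R(x,I_M)=0,\tag{A2}\label{A2}\\
 -K\le\partial_IR\le-1/K\ \text{ on }\R^2,\qquad
 \sup_{I_m/2\le I\le2I_M}\|R(\cdot,I)\|_{W^{2,\infty}}\le K.\tag{A3}\label{A3}
\end{gather}
The initial data satisfy, with constants independent of $\ep$ and
$\ua,\overline a>0$,
\begin{gather}
 \e^{-u^\tin_\ep/\ep}\in L^\infty(\R),\qquad
 I_m\le\int_\R\psi\,\e^{-u_\ep^\tin/\ep}\,\dd x\le I_M,\tag{A4}\label{A4}\\
 \ua|x-x_0|+\ub\le u_\ep^\tin(x)\le\overline a|x-x_0|+\overline b,\tag{A5}\label{A5}\\
 |u_\ep^\tin(x)-u_\ep^\tin(y)|\le L_0|x-y|,\tag{A6}\label{A6}\\
 c_m^\tin\ep\le\min u_\ep^\tin\le c_M^\tin\ep.\tag{A7}\label{A7}
\end{gather}
If $u_\ep^\tin\to v^\tin$ locally uniformly, then $v^\tin$ satisfies
\eqref{A5}, \eqref{A6} and $\min v^\tin=0$. The limit of \eqref{Pe} is the
constrained Hamilton-Jacobi equation
\begin{equation}\tag{$\mathrm P_0$}\label{P0}
 \partial_tv+|\partial_xv|^2=-R(x,J(t)),\qquad \min_{x\in\R}v(t,x)=0,\qquad
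 v(0,\cdot)=v^\tin ,
\end{equation}
in which both $v$ and the multiplier $J$ are unknown. For a given $J$, define the
action of an absolutely continuous curve $\gamma:[0,t]\to\R$, and the
variational solution, by
\begin{equation}\label{eq:V}
\begin{gathered}
 \A_t[J](\gamma)=v^\tin(\gamma(0))
 +\int_0^t\Big(\frac{\dot\gamma(s)^2}{4}-R(\gamma(s),J(s))\Big)\dd s,\\
 V[J](t,x)=\inf_{\gamma(t)=x}\A_t[J](\gamma).
\end{gathered}
\end{equation}
The next result gives a meaning to ``the solution'' of \eqref{P0}. We take it in
the form used in \cite[Theorems 1.1 and 1.2]{CHY}.

\begin{thm}[\cite{BMP,CL}]\label{thm:cont}
Assume \eqref{A1}--\eqref{A7}, and that $u_\ep^\tin\to v^\tin$ locally uniformly.
\begin{enumerate}
\item For $J\in BV(0,T)$, the function $V[J]$ is the only locally Lipschitz
viscosity solution of $\partial_tv+|\partial_xv|^2=-R(x,J(t))$ with initial
data $v^\tin$.
\item Problem \eqref{P0} has exactly one solution $(v,J)$ with $v$ locally
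Lipschitz and $J\in BV(0,T)$, where $J$ is defined up to a null set.
\end{enumerate}
\end{thm}

Calvez, Hivert and Yolda\c s \cite{CHY} introduced a scheme \eqref{Se} for
\eqref{Pe} and a scheme \eqref{S0} for \eqref{P0}. They proved that \eqref{Se} is
\emph{asymptotic-preserving} in the sense of \cite{Jin}. This means that the
three arrows leaving a scheme in the following diagram are valid:
\[
\begin{array}{ccc}
 \eqref{Pe}&\xrightarrow{\ \ep\to0\ }&\eqref{P0}\\[3pt]
 \big\uparrow&\scriptstyle \dt,\,\dx\to0&\big\uparrow\\[3pt]
 \eqref{Se}&\xrightarrow{\ \ep\to0\ }&\eqref{S0}
\end{array}
\]
Their main result, and the hardest, is the right-hand arrow
\cite[Prop.~2.3]{CHY}. The classical theory of monotone schemes
\cite{CrL,Souganidis} does not cover it, because $v$ is unbounded and $J$ may
jump. The proof in \cite{CHY} extracts limits of both discrete unknowns. It then
regularizes the discrete and limiting multipliers from below and from above,
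which creates four auxiliary problems. These are compared through penalized
functions of four variables, and three successive limits are taken. Gaudeul and
Hivert \cite{GH} extended this approach to other convex Hamiltonians and to a
class of schemes.

We replace that construction by one explicit inequality. If $(v_\dt,J_\dt)$ is
the numerical solution and $L=L_0+KT$, then
\begin{equation}\label{eq:key}
 \sup_{[0,T]\times\R}\big|v_\dt-V[J_\dt]\big|\le L\sqrt{2LT\dx}+KLT\dt .
\end{equation}
The scheme is compared here with the exact solution driven by \emph{its own}
multiplier. That multiplier is constant on each time step, so an induction on the
steps never sees its jumps. The induction only uses
$|\inf f-\inf g|\le\sup|f-g|$ and the concavity of the square root, so growth at
infinity plays no role either. Since $J\mapsto V[J]$ is Lipschitz from $L^1$ to
$L^\infty$, one can then pass to the limit directly.

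Several ingredients are borrowed. From \cite{CHY} we keep the idea of treating
the multiplier as a source term, its monotonicity in time, and the conclusion by
Helly's theorem and uniqueness. Writing an upwind scheme as a control problem is
classical \cite{KD}. Reading its $\sqrt\dx$ error as the standard deviation of a
random walk is the method of Delarue and Lagouti\`ere \cite{DL} for transport
equations, and of Soga \cite{Soga} for the Lax-Friedrichs scheme with a
$\mathcal C^2$ Hamiltonian. Our induction is a deterministic form of this variance
computation, written for two points as in \cite{CrL}. The only result on
Hamilton-Jacobi equations that we use without proof is Theorem~\ref{thm:cont},
on which \cite{CHY} also relies. When $R$ is $\mathcal C^2$, which is the setting
of \cite{CL}, we reprove its second item as well.

Section~\ref{sec:results} recalls the schemes and states the results. The limit
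$\ep\to0$ on a fixed mesh is treated in Section~\ref{sec:AP}. The main result is
proved in Section~\ref{sec:S0}, which can be read right after
Section~\ref{sec:results}. Section~\ref{sec:Se} deals with fixed $\ep$, and
Section~\ref{sec:rate} adds an error estimate for \eqref{S0}.

\section{The schemes and main results}\label{sec:results}

Let $\dt=T/N_t$, $t_n=n\dt$, and $x_i=x_0+i\dx$ for $i\in\Z$. The numerical
Hamiltonian of \cite{CHY} is $H(p,q)=(\max\{p,-q,0\})^2$. For a function $f$
defined on $\R$ or on the grid, set
\begin{align*}
 \M_sf(x)&=f(x)-sH\Big(\frac{f(x)-f(x-\dx)}{\dx},\frac{f(x+\dx)-f(x)}{\dx}\Big),\\
 \M^\ep_sf(x)&=\M_sf(x)+\ep s\,\frac{f(x+\dx)-2f(x)+f(x-\dx)}{\dx^2}.
\end{align*}
Starting from $u_i^0=u_\ep^\tin(x_i)$ and $v_i^0=v^\tin(x_i)$, the two schemes
read
\begin{gather}
 u_i^{n+1}=(\M^\ep_\dt u^n)_i-\dt R(x_i,I^{n+1}),\qquad
 I^{n+1}=\dx\sum_{i\in\Z}\psi(x_i)\,\e^{-u_i^{n+1}/\ep},
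 \tag{$\mathrm S_\ep$}\label{Se}\\
 v_i^{n+1}=(\M_\dt v^n)_i-\dt R(x_i,J^{n+1}),\qquad \min_{i\in\Z}v_i^{n+1}=0.
 \tag{$\mathrm S_0$}\label{S0}
\end{gather}

Both are well defined. Suppose that $u^n-u^0$ and $v^n-v^0$ are bounded
sequences, and put $w^\ep=\M^\ep_\dt u^n$ and $w=\M_\dt v^n$. By \eqref{A6},
$w^\ep-u^0$ and $w-v^0$ are bounded, so $w^\ep$ and $w$ grow linearly by
\eqref{A5}. By \eqref{A3}, $|R(x,I)|\le K+K|I-I_m|$. The implicit steps amount to
$G_\ep(I^{n+1})=I^{n+1}$ and $F(J^{n+1})=0$, where
\begin{equation}\label{eq:FG}
 G_\ep(I)=\dx\sum_{i\in\Z}\psi(x_i)\,\e^{-(w_i^\ep-\dt R(x_i,I))/\ep},\qquad
 F(I)=\min_{i\in\Z}\big\{w_i-\dt R(x_i,I)\big\}.
\end{equation}
The function $G_\ep$ is continuous, positive and decreasing, so it has a unique
fixed point, which is positive. The difference quotients of $F$ lie in
$[\dt/K,K\dt]$, so $F$ is increasing and has a unique zero. Finally,
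$u^{n+1}-u^0$ and $v^{n+1}-v^0$ are again bounded.

The first three propositions are numbered as in \cite{CHY}.

\begin{prop}[Convergence of \eqref{Se}]\label{prop:Se}
Assume \eqref{A1}--\eqref{A3}, \eqref{A5}, \eqref{A6}, and that
$\|R(\cdot,I)\|_{W^{2,\infty}}$ is bounded for $I$ in bounded subsets of
$[0,\infty)$. Fix $\ep>0$ and $\Lambda\in(0,1)$. There are $I_{M'},\dt_0>0$ such
that, if $\dt<\dt_0$ and
\begin{equation}\tag{$\mathrm{CFL}_\ep$}\label{CFLe}
 2\ep\frac{\dt}{\dx^2}+4(L_0+T\kappa)\frac\dt\dx=\Lambda,\qquad\text{where }
 \kappa=\sup_{0\le I\le I_{M'}}\|R(\cdot,I)\|_{W^{2,\infty}},
\end{equation}
then for $1\le n\le N_t$,
\[
 \sup_{i\in\Z}|u_i^n-u_\ep(t_n,x_i)|+|I^n-I_\ep(t_n)|\le C(\ep)(\dt+\dx).
\]
As in \cite{CHY}, $C(\ep)$ depends on the data and on the suprema of
$|\partial_t^2u_\ep|$ and $|\partial_x^ku_\ep|$, $k=1,2,3$, over $[0,T]\times\R$,
which are taken to be finite.
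\end{prop}

\begin{prop}[Convergence of \eqref{Se} to \eqref{S0}]\label{prop:AP}
Assume \eqref{A1}--\eqref{A3}, \eqref{A5}, \eqref{A6}, and that
$u_\ep^\tin\to v^\tin$ pointwise. Fix $\dt$ and $\dx$, and suppose that
$J^1\ge0$. Then $u_i^n\to v_i^n$ and $I^n\to J^n$ as $\ep\to0$, for all $i\in\Z$
and $1\le n\le N_t$.
\end{prop}

\begin{rmq}
The condition $J^1\ge0$ is not written in \cite{CHY}, but it is necessary, since
$I^1>0$. It holds when the grid contains a zero of $v^\tin$, which is how
\eqref{A7} is used in \cite[Lemma 3.2]{CHY}. Otherwise it may fail: for $R=1-I$,
$u_\ep^\tin=|x|$, $x_0=\dx/2$ and $2\dt<\dx$, one finds $J^1=1-\dx/(2\dt)<0$.
\end{rmq}

For the main result, \eqref{S0} is extended off the grid as in \cite{CHY}. Let
$v_\dt(0,\cdot)=v^\tin$ and, for $s\in(0,\dt]$ and $x\in\R$,
\begin{equation}\label{eq:ext}
 J_\dt(t_n+s)=J^{n+1},\qquad
 v_\dt(t_n+s,x)=\M_s\big(v_\dt(t_n,\cdot)\big)(x)-sR(x,J^{n+1}).
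\end{equation}
Then $v_\dt(t_n,x_i)=v_i^n$. We write $L_t=L_0+Kt$ and $L=L_T$.

\begin{prop}[Main result: convergence of \eqref{S0}]\label{prop:S0}
Under the assumptions of Theorem~\ref{thm:cont}, let $(v,J)$ be the solution of
\eqref{P0}. Let $\dt\to0$ with a fixed ratio $\dt/\dx$ such that
\begin{equation}\tag{$\mathrm{CFL}_0$}\label{CFL0}
 2L\,\dt\le\dx .
\end{equation}
Then $v_\dt\to v$ uniformly on $[0,T]\times\R$. Moreover $J$ has a nondecreasing
representative, and $J_\dt(t)\to J(t)$ at each of its continuity points in
$(0,T)$, hence almost everywhere.
\end{prop}

\begin{rmq}
This contains \cite[Prop.~2.3]{CHY}, where the convergence of $v_\dt$ is locally
uniform, and where both $4(14L+1)\dt\le\dx$ and $\sqrt{L^2+K}\,\dt\le\dx$ are
required.
\end{rmq}

No rate is proved for \eqref{S0} in \cite{CHY}. Inequality \eqref{eq:key} leads to
one.

\begin{prop}[Accuracy of \eqref{S0}]\label{prop:rate}
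In the setting of Prop.~\ref{prop:S0}, suppose also that $\partial_IR$ is locally
Lipschitz on $\R^2$. For every $\rho>0$ there is a constant $C$ such that, for
small $\dt$,
\[
 \sup_{[0,T]\times[-\rho,\rho]}|v_\dt-v|\le C\dx^{1/2},\qquad
 \|J_\dt-J\|_{L^2(0,T)}\le C\dx^{1/4}.
\]
\end{prop}

\section{Convergence of \eqref{Se} to \eqref{S0}}\label{sec:AP}

On a fixed mesh, it is enough to locate the fixed point of $G_\ep$ from the sign
of $F$.

\begin{proof}[Proof of Prop.~\ref{prop:AP}]
If $v_j^n=0$ for some $j$, then $w_j\le0$ because $H\ge0$. By \eqref{A2} we get
$F(I_m)\le0$, that is, $J^{n+1}\ge I_m$. This applies to every $n\ge1$, so all
the $J^{n+1}$ are nonnegative.

Suppose that, as $\ep\to0$, $u^n\to v^n$ pointwise and $\|u^n-u^0\|_\infty$ stays
bounded. This is true for $n=0$. Then $w^\ep\to w$ pointwise,
$\|w^\ep-u^0\|_\infty$ stays bounded, and for each fixed $I$,
\[
 w_i^\ep-\dt R(x_i,I)\ge\ua|i|\dx-C
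\]
with $C$ independent of $i$ and of small $\ep$. If $F(I)<0$, one term of
$G_\ep(I)$ tends to $+\infty$. If $F(I)>0$, every term tends to $0$, and those
with $\ua|i|\dx\ge C$ are at most $\dx\,\psi_M\e^{C-\ua|i|\dx}$, so
$G_\ep(I)\to0$. Hence, for any $\eta>0$ and $\ep$ small enough,
\[
 G_\ep(J^{n+1}-\eta)>J^{n+1}-\eta,\qquad G_\ep(J^{n+1}+\eta)<J^{n+1}+\eta .
\]
Thus $I^{n+1}\to J^{n+1}$. It follows that $u^{n+1}\to v^{n+1}$ pointwise and that
$\|u^{n+1}-u^0\|_\infty$ stays bounded, which closes the induction.
\end{proof}

\section{Convergence of the limiting scheme \eqref{S0}}\label{sec:S0}

The assumptions of Prop.~\ref{prop:S0} are in force in this section. We first
write one step of the scheme as a minimum over velocities $\alpha$.

\begin{lem}\label{lem:control}
Let $f$ be $\ell$-Lipschitz and $2\ell s\le\dx$. With
$\theta=s|\alpha|/\dx\in[0,1]$ and $\sigma=\operatorname{sign}\alpha$,
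\begin{equation}\label{eq:control}
 \M_sf(x)=\min_{|\alpha|\le2\ell}
 \Big\{(1-\theta)f(x)+\theta f(x-\sigma\dx)+\frac{s\alpha^2}4\Big\}.
\end{equation}
In particular $\M_sf\le f$, the Lipschitz constant of $\M_sf$ is at most that of
$f$, and $\M_sf\ge0$ on the grid if $f\ge0$ on the grid.
\end{lem}

\begin{proof}
For $|p|,|q|\le\ell$, we have
\[
 H(p,q)=\max\Big\{\max_{0\le\alpha\le2\ell}\Big(\alpha p-\frac{\alpha^2}4\Big),\
 \max_{-2\ell\le\alpha\le0}\Big(\alpha q-\frac{\alpha^2}4\Big)\Big\}.
\]
Inserting this in the definition of $\M_s$ gives \eqref{eq:control}. The other
claims follow because $\alpha=0$ is allowed, and because each expression in
braces in \eqref{eq:control} is an average of translates of $f$ plus a
nonnegative constant.
\end{proof}

The next lemma only serves for grids that miss the zeros of $v^\tin$. It can be
skipped if $\min_iv_i^0=0$, as is taken to be the case in the proofs of
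\cite{CHY,GH}.

\begin{lem}\label{lem:grid}
As $\dx\to0$, $\min_iv_i^0=o(\dx)$.
\end{lem}

\begin{proof}
Let $Z=\{v^\tin=0\}$. Off $Z$, $\e^{-u_\ep^\tin/\ep}$ tends to $0$, and it is
dominated thanks to \eqref{A5} and \eqref{A7}. So \eqref{A4} gives
$I_m\le\psi_M\e^{-c_m^\tin}|Z|$, and $Z$ has a Lebesgue density point $z$. Let
$x_i$ be a grid point nearest to $z$, and $r=\operatorname{dist}(x_i,Z)$. The
interval $(x_i-r,x_i+r)$ lies in $[z-\dx,z+\dx]\setminus Z$. Hence $r=o(\dx)$,
and $0\le v_i^0\le L_0r$.
\end{proof}

\begin{lem}\label{lem:stab}
For small $\dt$ and all $t\in[0,T]$:
\begin{enumerate}
\item $v_\dt(t,\cdot)$ is $L_t$-Lipschitz;
\item $I_m/2\le J^1\le J^2\le\dots\le J^{N_t}\le I_M$;
\item $|\inf_x v_\dt(t,x)|\le L\dx+(L^2+K)\dt$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $J^0=I_m/2$. Suppose that (i) holds at $t_n$, that $J^n\ge I_m/2$, and that
\begin{equation}\label{eq:sign}
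 v_j^n\le\dt R(x_j,J^n)\quad\text{for some }j\in\Z .
\end{equation}
For $n=0$ this follows from Lemma~\ref{lem:grid}, since
$R(\cdot,I_m/2)\ge I_m/(2K)$. As $v^n\ge0$, Lemma~\ref{lem:control} gives
$0\le w\le v^n$ in \eqref{eq:FG}. By \eqref{eq:sign} and \eqref{A2},
\[
 F(J^n)\le0\le F(I_M),\qquad\text{so that}\qquad J^n\le J^{n+1}\le I_M .
\]
Now Lemma~\ref{lem:control} and \eqref{A3} give (i) on $(t_n,t_{n+1}]$. At an
index $k$ where $v_k^{n+1}=0$, we have $\dt R(x_k,J^{n+1})=w_k\ge0$, which is
\eqref{eq:sign} at step $n+1$. This proves (i) and (ii).

By (i) and the constraint, $-L\dx\le\inf v_\dt(t_n,\cdot)\le0$ for every $n$. By
\eqref{eq:ext}, $|v_\dt(t_n+s,\cdot)-v_\dt(t_n,\cdot)|\le(L^2+K)s$. This proves
(iii).
\end{proof}

We turn to three elementary properties of formula \eqref{eq:V}.

\begin{lem}\label{lem:V}
Let $J_1,J_2:(0,T]\to[I_m/2,I_M]$ be measurable. On $[0,T]\times\R$:
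\begin{enumerate}
\item $|V[J_1]-V[J_2]|\le K\|J_1-J_2\|_{L^1(0,T)}$;
\item $|V[J_1]-v^\tin|\le(L_0^2+K)T$;
\item the infimum defining $V[J_1]$ may be restricted to curves with
$|\dot\gamma|\le2L$.
\end{enumerate}
\end{lem}

\begin{proof}
The bound (i) holds for the action of each curve, by \eqref{A3}. For (ii), use a
constant curve in one direction, and $\dot\gamma^2/4-L_0|\dot\gamma|\ge-L_0^2$ in
the other. For (iii), replace $\dot\gamma$ by its projection $\alpha$ on
$[-2L,2L]$, keeping the endpoint $\gamma(t)$. The curve moves by at most
$D=\int_0^t|\dot\gamma-\alpha|$, so the terms in $v^\tin$ and $R$ increase by at
most $(L_0+Kt)D\le LD$. The kinetic term decreases by at least $LD$, because
$\dot\gamma^2-\alpha^2\ge4L|\dot\gamma-\alpha|$.
\end{proof}

The following lemma is the core of the proof. For $x=y$ it gives \eqref{eq:key}.
Allowing $x\ne y$ is what makes the induction close.

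\begin{lem}\label{lem:key}
Let $\dt$ be small and $V=V[J_\dt]$. For all $t\in[0,T]$ and $x,y\in\R$,
\begin{equation}\label{eq:two}
 |v_\dt(t,x)-V(t,y)|\le L_t\sqrt{(x-y)^2+2Lt\dx}+KLt\dt .
\end{equation}
\end{lem}

\begin{proof}
At $t=0$ this is \eqref{A6}. Assume it at $t_n$, and let $t=t_n+s$ with
$s\in(0,\dt]$. Cutting the curves at time $t_n$ and using Lemma~\ref{lem:V}(iii),
\[
 V(t,y)=\inf_{\gamma(t)=y,\ |\dot\gamma|\le2L}\Big\{V(t_n,\gamma(t_n))
 +\int_{t_n}^t\Big(\frac{\dot\gamma^2}4-R(\gamma,J^{n+1})\Big)\dd\tau\Big\}.
\]
Since $|\gamma(\tau)-y|\le2L(t-\tau)$, replacing $R(\gamma,J^{n+1})$ by
$R(y,J^{n+1})$ changes the integral by at most $KLs^2$. After this replacement,
straight lines are optimal between given endpoints. Together with
Lemmas~\ref{lem:control} and \ref{lem:stab}(i), this gives
\begin{align*}
 V(t,y)&=\inf_{|\alpha|\le2L}\Big\{V(t_n,y-s\alpha)+\frac{s\alpha^2}4\Big\}
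 -sR(y,J^{n+1})+r,\qquad |r|\le KLs^2,\\
 v_\dt(t,x)&=\min_{|\alpha|\le2L}\Big\{(1-\theta)v_\dt(t_n,x)
 +\theta v_\dt(t_n,x-\sigma\dx)+\frac{s\alpha^2}4\Big\}-sR(x,J^{n+1}).
\end{align*}
Fix $\alpha$ and put $z=x-y$. Because $s\alpha=\theta\sigma\dx$,
\[
 (1-\theta)(z+s\alpha)^2+\theta(z+s\alpha-\sigma\dx)^2
 =z^2+\theta(1-\theta)\dx^2\le z^2+2Ls\dx .
\]
Apply \eqref{eq:two} at time $t_n$ to the pairs $(x,y-s\alpha)$ and
$(x-\sigma\dx,y-s\alpha)$, and average with weights $1-\theta$ and $\theta$. By
concavity of the square root, the two expressions in braces differ by at most
\[
 L_{t_n}\sqrt{z^2+2Lt\dx}+KLt_n\dt .
\]
This does not depend on $\alpha$, so it also bounds the difference of the two
infima. The remaining terms add at most $Ks|z|+KLs\dt$. As $L_t=L_{t_n}+Ks$, we
obtain \eqref{eq:two} at time $t$.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:S0}]
Take any sequence $\dt\to0$. By Lemma~\ref{lem:stab}(ii) and Helly's theorem, a
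subsequence of $J_\dt$ converges pointwise on $(0,T]$, hence in $L^1$, to a
nondecreasing function $J_0$ with values in $[I_m/2,I_M]$. By \eqref{eq:key} and
Lemma~\ref{lem:V}(i),
\[
 \sup_{[0,T]\times\R}|v_\dt-V[J_0]|
 \le L\sqrt{2LT\dx}+KLT\dt+K\|J_\dt-J_0\|_{L^1}\longrightarrow0 .
\]
Lemma~\ref{lem:stab}(iii) then gives $\inf V[J_0](t,\cdot)=0$ for every $t$. By
Theorem~\ref{thm:cont}(i), $V[J_0]$ is a locally Lipschitz viscosity solution of
the equation with source $J_0$. It is coercive by Lemma~\ref{lem:V}(ii), so the
infimum is attained. Thus $(V[J_0],J_0)$ solves \eqref{P0}, and
Theorem~\ref{thm:cont}(ii) yields $V[J_0]=v$ and $J_0=J$ almost everywhere.

In particular $J$ has a nondecreasing representative, which we fix. If it is
continuous at $t\in(0,T)$, then every nondecreasing function equal to $J$ almost
everywhere takes the value $J(t)$ at $t$. So the limits of $v_\dt$ and of
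$J_\dt(t)$ do not depend on the subsequence, and the whole family converges.
\end{proof}

\section{Convergence of \eqref{Se} for fixed $\ep$}\label{sec:Se}

We argue by stability and consistency, as in \cite{CHY}. Comparing the logarithms
of $I^n$ and $I_\ep$ avoids truncating the integral and inverting the implicit
step. It also removes the factor $|\ln\dt|$ of \cite[Prop.~2.1]{CHY}.

\begin{proof}[Proof of Prop.~\ref{prop:Se}]
\textbf{Step (i): stability.} Let $R_0=\|R(\cdot,0)\|_\infty$ and
$\beta=\ub-T(\ua^2+R_0)$. The total mass in \eqref{eq:n} grows at rate at most
$R_0/\ep$, so $I_\ep$ is bounded on $[0,T]$. Set
\[
 I_{M'}=\max\Big\{\sup_{[0,T]}I_\ep,\
 \psi_M\e^{-\beta/\ep}\Big(1+\frac{2\ep}{\ua}\Big)\Big\},\qquad
 \ell=\max\{L_0+T\kappa,\|\partial_xu_\ep\|_\infty\}.
\]
Under \eqref{CFLe}, both $\dx$ and $\dt/\dx$ tend to $0$ with $\dt$. For small
$\dt$ we therefore have $\dx\le1$ and $2\ep\dt/\dx^2+2\ell\dt/\dx\le1$. Adding the
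diffusion term inside the braces of \eqref{eq:control} then leaves nonnegative
weights with sum $1$. So, on $\ell$-Lipschitz grid functions, $\M_\dt^\ep$
preserves order, is nonexpansive for the supremum norm, and does not increase
Lipschitz constants.

We claim that $u^n$ is $(L_0+t_n\kappa)$-Lipschitz and that
\[
 u_i^n\ge\ua|x_i-x_0|+\ub-t_n(\ua^2+R_0).
\]
Assume this at step $n$. The operator $\M_\dt^\ep$ lowers affine functions of
slope $\pm\ua$ by $\dt\,\ua^2$, and $\ua\le L_0$. Moreover
$R(\cdot,I^{n+1})\le R_0$, since $I^{n+1}>0$. This gives the lower bound at step
$n+1$. Summing over $i$ in \eqref{Se} gives $I^{n+1}\le I_{M'}$, and the Lipschitz
bound at step $n+1$ follows from the definition of $\kappa$.

\medskip\noindent\textbf{Step (ii): error.} By \eqref{Pe}, $\partial_tu_\ep$ is
bounded. Hence $E_n=\sup_i|u_i^n-u_\ep(t_n,x_i)|$ is finite, and
$\ln\psi-u_\ep/\ep$ is Lipschitz on $[0,T]\times\R$, with some constant $c$. Let
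$t\in[t_n,t_{n+1}]$. Comparing the $i$-th term of $I^{n+1}$ with the integral of
$\psi n_\ep(t,\cdot)$ over $[x_i,x_{i+1}]$, we get
\begin{equation}\label{eq:Ierr}
 |I^{n+1}-I_\ep(t)|\le I_{M'}\,|\ln I^{n+1}-\ln I_\ep(t)|
 \le I_{M'}\Big(\frac{E_{n+1}}\ep+c(\dt+\dx)\Big).
\end{equation}
Since $H$ is locally Lipschitz and $H(p,p)=p^2$, Taylor's formula gives,
uniformly in $n$ and $i$,
\[
 u_\ep(t_{n+1},x_i)=\M_\dt^\ep\big(u_\ep(t_n,\cdot)\big)(x_i)
 -\dt R(x_i,I_\ep(t_n))+O\big(\dt(\dt+\dx)\big).
\]
Subtract \eqref{Se}, and use Step (i) and \eqref{eq:Ierr} with $t=t_n$:
\[
 \Big(1-\frac{KI_{M'}\dt}{\ep}\Big)E_{n+1}\le E_n+C\dt(\dt+\dx).
\]
As $E_0=0$, this yields $E_n\le CT\e^{2KI_{M'}T/\ep}(\dt+\dx)$ once
$2KI_{M'}\dt\le\ep$. The bound on $I^{n+1}$ follows from \eqref{eq:Ierr} with
$t=t_{n+1}$.
\end{proof}

\section{Accuracy of the limiting scheme \eqref{S0}}\label{sec:rate}

This section is not needed for Prop.~\ref{prop:S0}. We assume that $\partial_IR$
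is locally Lipschitz, and we make the uniqueness proof of Calvez and Lam
quantitative. The weight $\varphi$ and the integration by parts below are theirs
\cite[Section 3]{CL}. We allow a defect in the constraint, and we replace their
short-time argument by a Gronwall inequality.

\begin{lem}\label{lem:CL}
Let $J_1,J_2:(0,T]\to[I_m/2,I_M]$ be left-continuous, with total variations at
most $B$, and let
$\delta=\sup_{t}|\inf V[J_1](t,\cdot)-\inf V[J_2](t,\cdot)|$. For every $\rho>0$
there is a constant $C$, depending only on $\rho$, $B$ and the data, such that
\[
 \sup_{[0,T]\times[-\rho,\rho]}|V[J_1]-V[J_2]|+\|J_1-J_2\|_{L^2(0,T)}^2\le C\delta .
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:V}(ii) and \eqref{A5}, we may enlarge $\rho$ so that the infima
defining $\delta$ can be taken over $[-\rho,\rho]$. Put $\mu=J_1-J_2$ and
$W(t)=\int_0^t\mu$. Let $\nu$ be the measure $\dd s+|\dd J_1|+|\dd J_2|$ on
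$(0,T)$, whose mass is at most $T+2B$. For a curve with $|\dot\gamma|\le2L$ and
$|\gamma(t)|\le\rho$, set
\[
 \varphi(s)=-\int_0^1\partial_IR\big(\gamma(s),J_2(s)+r\mu(s)\big)\,\dd r\in[1/K,K].
\]
This function is left-continuous, and $|\dd\varphi|\le C_1\nu$ with $C_1$
independent of $\gamma$ and $t$. Since $W$ is Lipschitz and $W(0)=0$,
\[
 \A_t[J_1](\gamma)-\A_t[J_2](\gamma)=\int_0^t\varphi\mu\,\dd s
 =\varphi(t)W(t)-\int_{(0,t)}W\,\dd\varphi .
\]
Let $Q(t)=C_1\int_{(0,t)}|W|\,\dd\nu$. For a given $t$, we may suppose $W(t)\ge0$
by exchanging $J_1$ and $J_2$. The difference of the actions then lies between
$W(t)/K-Q(t)$ and $KW(t)+Q(t)$. These bounds do not depend on $\gamma$, so they
pass to infima, with free or fixed endpoint. By Lemma~\ref{lem:V}(iii),
\begin{equation}\label{eq:gron}
 |W(t)|\le K\delta+KQ(t),\qquad
 \sup_{|x|\le\rho}|V[J_1]-V[J_2]|(t,x)\le K|W(t)|+Q(t).
\end{equation}
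We iterate the first inequality. By symmetry, the set $\{0<s_1<\dots<s_k<T\}$ has
$\nu^{\otimes k}$-measure at most $(T+2B)^k/k!$. This holds even if $\nu$ has
atoms, because the inequalities are strict. Hence
$\|W\|_\infty\le K\delta\,\e^{KC_1(T+2B)}$. We conclude with the second inequality
in \eqref{eq:gron} and with
\[
 \int_0^T\mu^2\,\dd s=\mu(T)W(T)-\int_{(0,T)}W\,\dd\mu\le(I_M+2B)\|W\|_\infty .
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:rate}]
Let $(v,J)$ be any solution of \eqref{P0}, with $J\in BV(0,T)$ left-continuous.
By Theorem~\ref{thm:cont}(i), $v=V[J]$, so $\inf_\gamma\A_t[J](\gamma)=0$ for all
$t$. Let $s<t$. Extending curves on $[0,s]$ by constants, and restricting curves
on $[0,t]$ to $[0,s]$, we find
\[
 \int_s^t\inf_xR(x,J(\tau))\,\dd\tau\le0\le\int_s^t\sup_xR(x,J(\tau))\,\dd\tau .
\]
Divide by $t-s$ and let $s\uparrow t$. By \eqref{A2} and \eqref{A3},
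$I_m\le J(t)\le I_M$. So Lemma~\ref{lem:CL} applies to $J_\dt$ and $J$, with $B$
independent of $\dt$ by Lemma~\ref{lem:stab}(ii). By \eqref{eq:key} and
Lemma~\ref{lem:stab}(iii), $\delta=O(\sqrt\dx)$. The result follows from
Lemma~\ref{lem:CL} and \eqref{eq:key}.
\end{proof}

\begin{rmq}
The same argument applies Lemma~\ref{lem:CL}, with $\delta=0$, to any two
solutions of \eqref{P0}, and shows that they coincide. Section~\ref{sec:S0}
constructs a solution. So, when $\partial_IR$ is locally Lipschitz,
Theorem~\ref{thm:cont}(ii) need not be quoted, and the representation formula of
Theorem~\ref{thm:cont}(i) is the only external input.
\end{rmq}

\section*{Conclusion}

The convergence of \eqref{S0} follows from three facts. The discrete multiplier
is bounded and nondecreasing. The scheme stays within $O(\sqrt\dx)$ of the
variational solution driven by that multiplier. The variational solution depends
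continuously on the multiplier in $L^1$.

The second fact rests on the control form \eqref{eq:control}, hence on the
convexity of the numerical Hamiltonian, so the argument does not cover every
scheme of \cite{GH}. The numerical tests of \cite{CHY} show order $1$ for $v_\dt$
in $L^\infty$ and for $J_\dt$ in $L^1$. This is better than
Prop.~\ref{prop:rate}, and we do not know whether it holds in general.

\end{document}
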